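# A short proof of the mean self-overlap formula for the real Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Würfel, Crumpton and Fyodorov computed the mean self-overlap at a non-real eigenvalue of an $N\times N$ real Gaussian matrix, using the Jacobian of the real Schur decomposition and Grassmann integration. We prove their formula for every $N\ge2$ without either tool, and without quoting any result of random matrix theory. The overlap cancels against the Jacobian of the equation $Gv=zv$ and leaves a sum of squared minors. The mean of this sum is found by counting injections according to their fixed points.

## 1. The theorem and previous work

Let $N\ge 2$, and let $G$ be an $N\times N$ matrix with independent real standard Gaussian entries. Its eigenvalues are almost surely simple. If $\lambda$ is a simple eigenvalue with $Gv=\lambda v$ and $\ell^*G=\lambda\ell^*$, its *self-overlap* is
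$$O(\lambda)=\frac{|\ell|^2|v|^2}{|\ell^*v|^2}.$$
Write $z=x+iy$ and $d^2z=dx\,dy$. For $y\neq0$ and $r\ge 0$ put
$$
h(y)=1+\sqrt{\frac{\pi}{2}}\;\frac{e^{2y^2}\operatorname{erfc}(\sqrt2\,|y|)}{2|y|},
\qquad
S_N(r)=\sum_{k=0}^{N-2}(N-1-k)\frac{r^k}{k!}.
$$

**Theorem** ([WCF, Theorem 2.5]). *For every Borel function $f\ge0$ on $\mathbb C\setminus\mathbb R$,*
$$
\mathbb E\sum_{\lambda\notin\mathbb R}f(\lambda)\,O(\lambda)=\int f(z)\,\mathcal O_N(z)\,d^2z, \tag{1}
$$
*where the sum is over the non-real eigenvalues of $G$ and*
$$
\mathcal O_N(z)=\frac1\pi\,h(y)\,e^{-|z|^2}S_N(|z|^2). \tag{2}
$$

Since $\Gamma(N-1,r)=(N-2)!\,e^{-r}\sum_{k=0}^{N-2}r^k/k!$, a shift of the summation index gives
$$
e^{-r}S_N(r)=\frac{\Gamma(N-1,r)}{(N-2)!}\,(N-1-r)+\frac{r^{N-1}e^{-r}}{(N-2)!}.
$$
So (2) is exactly the expression in [WCF]. That paper prints a factor $1/N$ in front of the sum over eigenvalues, but its formulas for the overlap and for the eigenvalue density are those of the unnormalized sum, as in (1).

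### The known proof

Chalker and Mehlig [CM] introduced the mean overlap for complex Gaussian matrices. Bourgade and Dubach [BD] and Fyodorov [F1] found the law of the overlap in that case, and [F1] also treats real eigenvalues of real matrices.

The simplest proof of the Theorem that I know is the original one in [WCF], whose method is extended to elliptic ensembles in [CFW]. It has four stages.

1. It quotes Edelman's Jacobian and normalizing constant for the incomplete real Schur decomposition [E].
2. It solves for the left eigenvector in terms of a resolvent and averages the resulting quadratic form.
3. It averages a deformed block determinant by Berezin integration and a Hubbard–Stratonovich transformation, obtaining an integral of a Legendre polynomial.
4. It differentiates in the deformation parameter, and finishes with incomplete gamma recurrences and a tabulated integral.

### What is new

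The contribution of this note is the proof in Section 2. The Schur Jacobian is replaced by one differentiation of $Gv=zv$. The left eigenvector cancels by Cramer's rule and is never computed. Stages 3 and 4 are replaced by a count of injections and one integration by parts. Section 3 shows that Edelman's eigenvalue density and the three scaling limits of [WCF] then follow in a few lines.

The ingredients have precedents.

- Integration over eigenpairs is the double-fibration method of numerical analysis; see [ABS]. For complex inputs, Armentano and Beltrán [AB] use the cancellation of a squared condition number against a quotient of Jacobians.
- Fyodorov [F2] developed a Kac–Rice formula for eigenvalues and right eigenvectors, which he evaluates with Berezin integrals. He leaves the analysis of its left–right version for future work. Our Lemma 1 is a weighted formula of this type.
- Lemma 3 is the classical law of Mauchly's sphericity statistic [M]. It is also used in [F2] and [AFS].
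- Computing the second moment of a determinant from the orthogonality of its Leibniz terms is classical.

None of these results is assumed below. Apart from elementary linear algebra and probability, we use only the change-of-variables formula with multiplicities [EG, §3.3]. It says that if $\Phi$ is a $C^1$ map from an open subset of $\mathbb R^d$ to $\mathbb R^d$ and $F\ge0$ is Borel, then
$$
\int_{\mathbb R^d}\sum_{\xi\in\Phi^{-1}(X)}F(\xi)\,dX=\int F(\xi)\,|\det D\Phi(\xi)|\,d\xi. \tag{3}
$$

## 2. The proof

Throughout, $z\notin\mathbb R$ and $M=zI-G$. The columns of $G$ are $g_1,\dots,g_N$. We write $\|\operatorname{adj}M\|^2$ for the squared Frobenius norm of the adjugate, that is, the sum of the squared moduli of the minors of order $N-1$. It is unchanged when $M$ is multiplied on either side by a unitary matrix.

If $v\in\mathbb C^N$ has linearly independent real and imaginary parts, the Gaussian vector $Gv$ has a density $p_v$ on $\mathbb C^N$. Conditioning on $Gv=zv$ is then ordinary Gaussian conditioning on an affine subspace.

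### Step 1. The overlap cancels the Jacobian

**Lemma 1.** *Identity (1) holds with*
$$
\mathcal O_N(z)=\int_{\mathbb C^{N-1}}p_v(zv)\;\mathbb E\big[\|\operatorname{adj}M\|^2\,\big|\,Gv=zv\big]\,dw,\qquad v=(1,w). \tag{4}
$$

*Proof.* Let $H=(g_3,\dots,g_N)$. If $v_1=1$ and $v_2\notin\mathbb R$, the real-linear map $L_v:G\mapsto(Gv,H)$ is invertible, because $g_1+v_2g_2$ determines the real vectors $g_1$ and $g_2$. So for $z,v_2\notin\mathbb R$ we can define
$$\Phi(z,w,H)=L_v^{-1}(zv,H),$$
the unique real matrix with last columns $H$ and eigenpair $(z,v)$.

Differentiating $Gv=zv$ gives $L_v(dG)=(v\,dz+M\,dv,\;dH)$. The first component is complex-linear in $(dz,dw)$, so
$$
|\det D\Phi|=\frac{J}{|\det L_v|},\qquad J=|\det(v,Me_2,\dots,Me_N)|^2 .
$$

Suppose that $z$ is simple. Then $\operatorname{adj}M$ is nonzero and is annihilated by $M$ on both sides, so $\operatorname{adj}M=v\ell^*$ for a left eigenvector $\ell$. By Cramer's rule, the determinant in $J$ is the first coordinate of $(\operatorname{adj}M)v$, which is $\ell^*v$. Therefore
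$$
O(z)\,J=|\ell|^2|v|^2=\|\operatorname{adj}M\|^2. \tag{5}
$$

Before applying (3), we dispose of two null sets.

- *For almost every $G$, the fibre $\Phi^{-1}(G)$ has exactly one point for each non-real eigenvalue.* The real and imaginary parts of a corresponding eigenvector span a plane. Conjugate $G$ by an independent Haar orthogonal matrix, which preserves its law. Each such plane then almost surely projects bijectively onto the first two coordinates, which means that $v_1\ne0$ and $v_2/v_1\notin\mathbb R$.
- *For fixed $(z,w)$, the eigenvalue $z$ of $\Phi(z,w,H)$ is simple for almost every $H$.* The derivative at $z$ of the characteristic polynomial is a polynomial in $H$. It is nonzero for the matrix that vanishes on $\{\operatorname{Re}v,\operatorname{Im}v\}^\perp$, whose spectrum is $z,\bar z,0,\dots,0$.

Let $\gamma$ be the density of $G$. Apply (3) to $F=f(z)\,O(z)\,\gamma(\Phi)$, set to zero where $z$ is not simple. By (5),
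$$
\mathbb E\sum_{\lambda\notin\mathbb R}f(\lambda)O(\lambda)
=\int f(z)\,\|\operatorname{adj}M\|^2\,\frac{\gamma(L_v^{-1}(zv,H))}{|\det L_v|}\,dH\,dw\,d^2z .
$$
The fraction is the joint density of $(Gv,H)$ at $(zv,H)$. Integrating over $H$ gives (4). ∎

### Step 2. The integrand

The integrand depends on $v$ only through $|v|$ and
$$
s=s(v)=\frac{2A(v)}{|v|^2}=\sqrt{1-\frac{|v^{T}v|^2}{|v|^4}},
$$
where $A(v)$ is the area of the parallelogram spanned by $\operatorname{Re}v$ and $\operatorname{Im}v$. The last expression shows that $s(cv)=s(v)$ for complex $c\neq0$.

**Lemma 2.** *If $s(v)>0$, then*
$$
p_v(zv)=|v|^{-2N}(\pi s)^{-N}e^{\,y^2-x^2-2y^2/s^2}, \tag{6}
$$
$$
\mathbb E\big[\|\operatorname{adj}M\|^2\,\big|\,Gv=zv\big]=\frac{4y^2}{s^2}\,(N-2)!\;S_N(|z|^2). \tag{7}
$$

*Proof.* Replacing $v$ by $cv$ multiplies both sides of (6) by $|c|^{-2N}$ and does not affect (7). Choose $c$ so that $|v|=1$ and $v^Tv$ is real, which makes $\operatorname{Re}v\perp\operatorname{Im}v$. By orthogonal invariance of $G$ we may then assume
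$$v=\alpha e_1+i\beta e_2,\qquad \alpha,\beta>0,\quad \alpha^2+\beta^2=1,\quad s=2\alpha\beta .$$
Now $Gv=\alpha g_1+i\beta g_2$, so the condition $Gv=zv$ says exactly that
$$
g_1=xe_1-\frac{\beta}{\alpha}\,ye_2,\qquad g_2=\frac{\alpha}{\beta}\,ye_1+xe_2. \tag{8}
$$
The other columns remain independent standard Gaussian vectors.

We have $p_v(zv)=(2\pi\alpha\beta)^{-N}e^{-(|g_1|^2+|g_2|^2)/2}$. By (8), $|g_1|^2+|g_2|^2=2x^2+(4/s^2-2)y^2$. This proves (6).

For (7), let $u=\beta e_1-i\alpha e_2$. The matrix $U=(v,u,e_3,\dots,e_N)$ is unitary, and (8) gives $Mv=0$ and $Mu=(2iy/s)\,\bar v$. Since $U^T\bar v=e_1$,
$$
U^TMU=\begin{pmatrix}0&2iy/s&*\\ 0&0&Y\end{pmatrix}.
$$
Here $Y$ has rows $2,\dots,N$ and columns $3,\dots,N$, with
$$Y_{2j}=-\beta G_{1j}+i\alpha G_{2j},\qquad Y_{mj}=z\delta_{mj}-G_{mj}\quad(m\ge3).$$
All entries $Y_{mj}$ are independent, with mean $z\delta_{mj}$ and variance $1$.

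A nonzero minor of order $N-1$ of $U^TMU$ must omit the first column and keep the first row. Hence
$$
\|\operatorname{adj}M\|^2=\frac{4y^2}{s^2}\sum_{\Delta}|\Delta|^2,
$$
where $\Delta$ runs over the maximal minors of $Y$. For $N=2$ the only one is the empty minor $1$.

Expand these minors by the Leibniz formula. Altogether there is one term $\pm\prod_jY_{\sigma(j)j}$ for each injection $\sigma:\{3,\dots,N\}\to\{2,\dots,N\}$. Distinct terms are orthogonal in $L^2$. Indeed, if $\sigma(j)\ne\sigma'(j)$, then one of $Y_{\sigma(j)j}$ and $Y_{\sigma'(j)j}$ is centred, and it occurs in only one of the two terms.

The term of $\sigma$ has second moment $(1+|z|^2)^{\operatorname{fix}\sigma}$, where $\operatorname{fix}\sigma$ is the number of fixed points. Expand this power over subsets of the fixed points. A given set of $k$ points is fixed pointwise by exactly $(N-1-k)!$ injections, so
$$
\mathbb E\sum_\Delta|\Delta|^2=\sum_{k=0}^{N-2}\binom{N-2}{k}(N-1-k)!\,|z|^{2k}=(N-2)!\,S_N(|z|^2).
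$$
This proves (7). ∎

### Step 3. The integral over eigenvectors

**Lemma 3.** *For Borel $\varphi\ge0$ on $[0,1]$ and $v=(1,w)$,*
$$
\int_{\mathbb C^{N-1}}\varphi(s(v))\,|v|^{-2N}\,dw=\frac{\pi^{N-1}}{(N-2)!}\int_0^1\varphi(s)\,s^{N-2}\,ds .
$$

*Proof.* Let $\xi=a+ib$, where $a,b$ are independent standard Gaussian vectors in $\mathbb R^N$, and write $\xi=c\,(1,w)$ with $c=\xi_1$. Then $w$ has density
$$
(2\pi)^{-N}\int_{\mathbb C}|c|^{2N-2}e^{-|c|^2|v|^2/2}\,d^2c=\frac{(N-1)!}{\pi^{N-1}}\,|v|^{-2N}.
$$
It therefore suffices to show that $s=s(\xi)$ has density $(N-1)s^{N-2}$ on $[0,1]$.

The variable $s$ depends only on the direction of $\xi$, so it is independent of $|\xi|^2\sim\chi^2_{2N}$. Also $A(\xi)^2=|a|^2\operatorname{dist}(b,\mathbb Ra)^2$ is a product of independent $\chi^2_N$ and $\chi^2_{N-1}$ variables. Take moments in $s|\xi|^2=2A(\xi)$, using $\mathbb E(\chi_d^2)^k=d(d+2)\cdots(d+2k-2)$. For $k\ge1$ this gives
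$$
\mathbb E\,s^{2k}=\frac{4^k\,(N-1)N\cdots(N+2k-2)}{4^k\,N(N+1)\cdots(N+2k-1)}=\frac{N-1}{N+2k-1}.
$$
These are the even moments of the claimed density, and even moments determine a law on $[0,1]$. ∎

### Conclusion

Insert (6) and (7) into (4), apply Lemma 3, and substitute $t=1/s$:
$$
\mathcal O_N(z)=\frac1\pi\,e^{y^2-x^2}\,S_N(|z|^2)\int_1^\infty4y^2t^2e^{-2y^2t^2}\,dt .
$$
Integration by parts shows that the integral equals
$$
e^{-2y^2}+\int_1^\infty e^{-2y^2t^2}\,dt=e^{-2y^2}h(y). \tag{9}
$$
This gives (2) and proves the Theorem. ∎

## 3. Two consequences

**Edelman's density.** Omit the weight $O$ in Lemma 1. Then $\|\operatorname{adj}M\|^2$ is replaced by $J=|\operatorname{tr}\operatorname{adj}M|^2$, the squared modulus of the derivative of the characteristic polynomial at $z$. Under (8) this equals $4y^2|\Delta_0|^2$, where $\Delta_0$ is the minor of $Y$ on rows $3,\dots,N$. Counting permutations instead of injections gives $\mathbb E|\Delta_0|^2=(N-2)!\sum_{k=0}^{N-2}|z|^{2k}/k!$. So the density of non-real eigenvalues is
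$$
\frac{4y^2}{\pi}e^{y^2-x^2}\int_1^\infty e^{-2y^2t^2}dt\,\sum_{k=0}^{N-2}\frac{|z|^{2k}}{k!}
=\sqrt{\frac2\pi}\,|y|\,e^{2y^2}\operatorname{erfc}(\sqrt2|y|)\,\frac{\Gamma(N-1,|z|^2)}{(N-2)!}.
$$
This is the formula of [E], which also gives an independent check of the constants.

**The scaling limits** ([WCF, Corollaries 2.6–2.8]). If $X$ is a Poisson variable with mean $|z|^2$, then (2) reads
$$
\mathcal O_N(z)=\frac{h(y)}{\pi}\;\mathbb E\,(N-1-X)_+ .
$$
Inserting a factor $t\ge1$ in the integral in (9) gives $1\le h(y)\le1+1/(4y^2)$.

Since $\mathbb E\big|X-|z|^2\big|\le|z|$, whenever $|z|^2/N\to q<\infty$ we have
$$
\frac{\mathcal O_N(z)}{N\,h(y)}\longrightarrow\frac{(1-q)_+}{\pi}.
$$
For $|y|\to\infty$ this is the bulk limit. For fixed $y\ne0$ it is the limit in the depletion region near the real axis.

At the edge, let $|z|=\sqrt N+\eta$ with $\eta\in\mathbb R$ fixed and $|y|\to\infty$. By the central limit theorem, $(N-1-X)/\sqrt N$ converges in law to $Z-2\eta$, where $Z$ is standard normal. Its second moments are bounded, so
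$$
\frac{\mathcal O_N(z)}{\sqrt N}\longrightarrow\frac1\pi\,\mathbb E(Z-2\eta)_+=\frac1\pi\left(\frac{e^{-2\eta^2}}{\sqrt{2\pi}}-\eta\operatorname{erfc}(\sqrt2\,\eta)\right).
$$
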